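\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\MI}{\mathrm{MI}}
\newcommand{\MaxNMI}{\mathrm{MaxNMI}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\rev}{\mathrm{rev}}

\title{Counting maximal isotropic spaces by reversing bases\\[0.2em]
\Large A short proof of a sharp Moon--Moser bound for alternating matrix spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1965, Moon and Moser determined how many maximal independent sets a graph can
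have. Bei, Chen, Guan, Qiao, and Sun (SIAM J.\ Comput.\ 2021) proved a linear
algebraic analogue: a space of $n\times n$ alternating matrices over $\F_q$ has at
most $q^{\frac16n^2+O(n)}$ maximal isotropic spaces.

We give a self-contained proof of their theorem in less than a page. It runs the
greedy algorithm with random choices, and pairs each ordered basis with its
reverse. The resulting bound, $4q^{(n+1)^2/8}$, has the optimal coefficient of
$n^2$, which answers the first open question of Bei et al. The argument also gives
an enumeration algorithm, and the same bound for maximal abelian subgroups of
arbitrary finite $p$-groups. Finally, we include a determinant-free proof of their
correspondence between graphs and alternating matrix spaces.
\end{abstract}

\section{Introduction}

\subsection{From graphs to alternating matrix spaces: known results}

\paragraph{Independent sets and isotropic spaces.}
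Let $\F$ be a field, $n\geq 1$, and $[n]:=\{1,\dots,n\}$. Write $\Lambda(n,\F)$ for
the space of \emph{alternating} $n\times n$ matrices, namely those $A$ with
$v^tAv=0$ for all $v\in\F^n$. We abbreviate $\Lambda(n,\F_q)$ to $\Lambda(n,q)$.
Fix a subspace $\cA\leq\Lambda(n,\F)$. We call $U\leq\F^n$ \emph{isotropic} when
$u^tAv$ vanishes for all $u,v\in U$ and $A\in\cA$. An \emph{isotropic
$c$-decomposition} expresses $\F^n$ as a direct sum of $c$ nonzero isotropic
spaces.

Bei, Chen, Guan, Qiao, and Sun \cite{BCG21} studied these objects as analogues of
independent sets and vertex colorings. For a graph $G=([n],E)$, let $\cA_G$ be the
span of the matrices $A_{i,j}=e_ie_j^t-e_je_i^t$ with $\{i,j\}\in E$, where
$e_1,\dots,e_n$ is the standard basis. The analogy rests on the following result.

\begin{theorem}[{\cite[Theorem 3]{BCG21}}]\label{thm:reduction}
Over any field, the following hold.
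\begin{enumerate}
\item The sizes of the independent sets of $G$ are exactly the dimensions of the
isotropic spaces of $\cA_G$.
\item The vertices of $G$ can be partitioned into $c$ nonempty independent sets
exactly when $\cA_G$ has an isotropic $c$-decomposition.
\end{enumerate}
\end{theorem}

\paragraph{The number of maximal isotropic spaces.}
An $n$-vertex graph has at most $3^{n/3}$ maximal independent sets \cite{MM65}. Let
$\MI(\cA)$ be the set of isotropic spaces of $\cA$ that are maximal under
inclusion. The analogue of the Moon--Moser bound reads as follows.

\begin{theorem}[{\cite[Theorem 10]{BCG21}}]\label{thm:old}
Every $\cA\leq\Lambda(n,q)$ satisfies $|\MI(\cA)|\leq q^{\frac16n^2+O(n)}$, where
the implied constant is absolute.
\end{theorem}

Among the many results of \cite{BCG21}, we regard Theorem~\ref{thm:old} as the main
one. It has the most involved proof, and both the exact exponential-time algorithm
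and the enumerative application to groups in that paper depend on it.

The proof in \cite[Section 8]{BCG21} is an induction modeled on Wood's argument for
graphs \cite{Wood11}. It branches over the neighbors of a vector of minimum degree,
and splits into three cases. In the last case the recurrence is too weak, and a
structural argument is used to find some $A\in\cA$ of rank greater than $2n/3$. All
isotropic spaces of $A$ are then counted, by sorting ordered bases into types and
optimizing a quadratic function.

We know of no other proof of Theorem~\ref{thm:old}. Later works count isotropic
spaces, without the maximality condition, for the spaces $\cA_G$ \cite{Qia24} and
for a single form of given rank \cite[Section 8]{LQ26}.

\subsection{A short proof, and the sharp exponent}

Our main contribution is a short proof of Theorem~\ref{thm:old}, with no induction
and no case analysis. It gives the following stronger statement.

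\begin{theorem}\label{thm:main}
Let $h(d):=\frac12(d+1)(n-d)$. Every $\cA\leq\Lambda(n,q)$ satisfies
\[
\sum_{U\in\MI(\cA)}q^{-h(\dim U)}\leq 4.
\]
In particular, $|\MI(\cA)|\leq 4q^{(n+1)^2/8}$.
\end{theorem}

We prove this in Section~\ref{sec:main}. Theorem~\ref{thm:old} follows at once,
since $4\leq q^2$.

Let $\MaxNMI(n,q)$ be the largest value of $|\MI(\cA)|$ over
$\cA\leq\Lambda(n,q)$. The first open question in \cite{BCG21} asks where the
coefficient of $n^2$ in $\log_q\MaxNMI(n,q)$ lies between $\frac18$ and $\frac16$.
The value $\frac18$ comes from the classical example of one non-degenerate form,
and Theorem~\ref{thm:main} shows that it is the answer.

\begin{corollary}\label{cor:sharp}
We have $\MaxNMI(n,q)=q^{\frac18n^2+O(n)}$. For even $n$,
\[
q^{n(n+2)/8}\leq\MaxNMI(n,q)\leq 4q^{n(n+2)/8}.
\]
\end{corollary}

\paragraph{Sources of the ideas.}
The greedy algorithm for finding one maximal isotropic space appears in
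\cite[Section 3]{BCG21}, as does the elementary Fact~\ref{fact:maximal} below.
Bounding a family by the probabilities of disjoint events goes back at least to
Lubell's proof of Sperner's theorem \cite{Lub66}. Weighting a search tree by a
random descent is familiar from Knuth \cite{Knu75}. For graphs, subadditivity of
neighborhood sizes is used within an inductive count of the maximal independent
sets of a given size; see for example \cite{SY20}. The step that we have not seen
in this context is the pairing of a basis with its reverse
(Lemma~\ref{lem:reverse}).

We also reprove Theorem~\ref{thm:reduction}, in Section~\ref{sec:reduction}. Its
original proof is already short, and there we claim only a modest simplification.
We keep the idea of \cite{BCG21}, but obtain both parts from one Steinitz exchange
argument, which replaces the generalized Laplace expansion.

\subsection{Applications of the proof}

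The proof in \cite{BCG21} is constructive, and so is ours.

\begin{proposition}\label{prop:enum}
Given a linear basis of $\cA\leq\Lambda(n,q)$, one can list $\MI(\cA)$
deterministically in time $q^{\frac18n^2+O(n)}$.
\end{proposition}

Bei et al.\ deduce from Theorem~\ref{thm:old} that a $p$-group of class $2$ and
exponent $p$, whose center has index $p^n$, has at most $p^{\frac16n^2+O(n)}$
maximal abelian subgroups \cite[Theorem 15]{BCG21}. Our argument can be run in the
group itself, so it needs no assumption on the class or the exponent.

\begin{theorem}\label{thm:groups}
A finite $p$-group whose center has index $p^n$ has at most $4p^{(n+1)^2/8}$
maximal abelian subgroups.
\end{theorem}

Both statements are proved in Section~\ref{sec:applications}.

\subsection{Outlook}

\paragraph{Open ends.}
For odd $n$, our lower and upper bounds on $\MaxNMI(n,q)$ are $q^{(n^2-1)/8}$ and
$4q^{(n+1)^2/8}$, so the linear term of the exponent is not determined here. One
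may also ask for the exact value and the extremal spaces, as Moon and Moser found
for graphs.

\paragraph{The structure of the paper.}
Sections~\ref{sec:prel} and~\ref{subsec:upper} contain the entire proof of
Theorems~\ref{thm:old} and~\ref{thm:main}. Section~\ref{subsec:lower} gives the
lower bound, Section~\ref{sec:applications} the applications, and
Section~\ref{sec:reduction} the proof of Theorem~\ref{thm:reduction}. No result of
\cite{BCG21} is assumed.

\section{Preliminaries}\label{sec:prel}

Fix $\cA\leq\Lambda(n,q)$. The \emph{radical} of a set or tuple $S$ of vectors is
the subspace
\[
\rad(S):=\{v\in\F_q^n : u^tAv=0\text{ for all }u\in S,\ A\in\cA\}.
\]
It depends only on the span of $S$. Also $\rad(\emptyset)=\F_q^n$, and
$\rad(S\cup T)=\rad(S)\cap\rad(T)$.

\begin{fact}\label{fact:maximal}
A subspace $U$ belongs to $\MI(\cA)$ exactly when $\rad(U)=U$.
\end{fact}
\begin{proof}
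Being isotropic means $U\leq\rad(U)$. For such $U$, the space $U+\langle v\rangle$
is isotropic exactly when $v\in\rad(U)$, because the matrices are alternating.
\end{proof}

\begin{fact}\label{fact:bases}
A $d$-dimensional space over $\F_q$ has at least $q^{d^2}/4$ ordered bases.
\end{fact}
\begin{proof}
Their number is $q^{d^2}\prod_{j=1}^d(1-q^{-j})$, and
$\prod_{j\geq1}(1-q^{-j})\geq\frac12\big(1-\sum_{j\geq2}2^{-j}\big)=\frac14$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The strategy is to show that a random greedy algorithm finds each maximal isotropic
space with large probability. The algorithm is likely to pick a given ordered basis
if the radicals of its prefixes are small. A prefix and the complementary suffix
cannot both have large radicals, so we read the basis in both directions.

\subsection{The upper bound}\label{subsec:upper}

For an ordered basis $\vb=(u_1,\dots,u_d)$ of some $U\in\MI(\cA)$, put
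\[
\vb^{\rev}:=(u_d,\dots,u_1),\qquad
\cost(\vb):=\sum_{i=0}^{d}\big(\dim\rad(u_1,\dots,u_i)-d\big).
\]
The term $i=d$ is zero, by Fact~\ref{fact:maximal}.

\begin{lemma}\label{lem:reverse}
We have $\cost(\vb)+\cost(\vb^{\rev})\leq(d+1)(n-d)=2h(d)$.
\end{lemma}
\begin{proof}
The subspaces $L_i=\rad(u_1,\dots,u_i)$ and $R_i=\rad(u_{i+1},\dots,u_d)$ intersect
in $\rad(U)=U$. Hence
\[
(\dim L_i-d)+(\dim R_i-d)=\dim(L_i+R_i)-d\leq n-d.
\]
Now sum over $i=0,\dots,d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $x_1,\dots,x_n$ in turn, with $x_{i+1}$ uniformly random in
$\rad(x_1,\dots,x_i)$. For $U\in\MI(\cA)$ of dimension $d$, let $E_U$ be the event
that $(x_1,\dots,x_d)$ is a basis of $U$. If $E_U$ and $E_{U'}$ both occur, then
one of $U,U'$ contains the other, so $U=U'$ by maximality. Therefore
$\sum_U\Pr[E_U]\leq1$.

For each ordered basis $\vb=(u_1,\dots,u_d)$ of $U$, we have
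$u_{i+1}\in\rad(u_1,\dots,u_i)$ for all $i<d$, so
\[
\Pr[(x_1,\dots,x_d)=\vb]=\prod_{i=0}^{d-1}\frac{1}{|\rad(u_1,\dots,u_i)|}
=q^{-d^2-\cost(\vb)}.
\]
Reversal permutes the ordered bases of $U$. So the AM--GM inequality,
Lemma~\ref{lem:reverse}, and Fact~\ref{fact:bases} give
\[
\Pr[E_U]=q^{-d^2}\sum_{\vb}\frac{q^{-\cost(\vb)}+q^{-\cost(\vb^{\rev})}}{2}
\geq q^{-d^2}\sum_{\vb}q^{-h(d)}\geq\frac14\,q^{-h(d)}.
\]
Summing over $U$ proves the first assertion. The second follows because $d+1$ and
$n-d$ add up to $n+1$, so $h(d)\leq(n+1)^2/8$.
\end{proof}

\subsection{The matching lower bound}\label{subsec:lower}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
Let $n=2m$. Two integers with sum $2m+1$ have product at most $m(m+1)$. So
$h(d)\leq m(m+1)/2=n(n+2)/8$, and Theorem~\ref{thm:main} gives the upper bound.

For the lower bound, let $\cA$ be spanned by
$J=\left[\begin{smallmatrix}0&I_m\\-I_m&0\end{smallmatrix}\right]$. For a symmetric
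$m\times m$ matrix $B$, the space $U_B=\{(x,Bx):x\in\F_q^m\}$ is isotropic, since
$x^tBy-(Bx)^ty=0$. As $J$ is invertible, $\dim\rad(U_B)=n-m=m$, so $U_B$ is
maximal. This gives $q^{m(m+1)/2}$ distinct members of $\MI(\cA)$.

For $n=2m+1$, pad $J$ with a zero row and a zero column. The spaces
$U_B\oplus\langle e_n\rangle$ show that $\MaxNMI(n,q)\geq q^{(n^2-1)/8}$, and
Theorem~\ref{thm:main} again gives the upper bound.
\end{proof}

\section{Proofs of Proposition~\ref{prop:enum} and
Theorem~\ref{thm:groups}}\label{sec:applications}

For the algorithm, we restrict the greedy process to normalized bases, and follow
all of its likely runs.

\begin{proof}[Proof of Proposition~\ref{prop:enum}]
For each $d\in[n]$, and each strictly increasing or strictly decreasing sequence
$s=(s_1,\dots,s_d)$ in $[n]$, let $\pi_s:\F_q^n\to\F_q^d$ send $v$ to
$(v_{s_1},\dots,v_{s_d})^t$. Define a tree $\mathcal T_s$ whose root is the empty
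tuple. For $i<d$, the children of $(u_1,\dots,u_i)$ are obtained by appending a
solution $v$ of the linear system
\begin{equation}\label{eq:children}
v\in\rad(u_1,\dots,u_i),\qquad \pi_s(v)=e_{i+1}.
\end{equation}
The root has weight $1$, and each node divides its weight equally among its
children. The algorithm visits all nodes of weight at least $q^{-h(d)}$ in every
$\mathcal T_s$. At depth $d$, it records the span of the tuple if this span equals
its radical. By Fact~\ref{fact:maximal}, only members of $\MI(\cA)$ are recorded.

Conversely, let $U\in\MI(\cA)$ have dimension $d$. Choose an increasing $s$ for
which $\pi_s$ maps $U$ bijectively onto $\F_q^d$, and let $\vb$ be the basis of $U$
that maps to $(e_1,\dots,e_d)$. By Lemma~\ref{lem:reverse}, after reversing both
$s$ and $\vb$ if necessary, we have $\cost(\vb)\leq h(d)$. Write
$\vb=(u_1,\dots,u_d)$. Each $\rad(u_1,\dots,u_i)$ contains $U$, so $\pi_s$ maps it
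onto $\F_q^d$, and \eqref{eq:children} has $q^{\dim\rad(u_1,\dots,u_i)-d}$
solutions. Thus $\vb$ is a node of $\mathcal T_s$ of weight
$q^{-\cost(\vb)}\geq q^{-h(d)}$. Its ancestors have at least this weight, so $U$ is
recorded.

There are fewer than $2^{n+1}$ trees. The weights on any level of a tree sum to at
most $1$, so at most $q^{h(d)}\leq q^{(n+1)^2/8}$ nodes are visited on that level.
Gaussian elimination finds the common weight of the children of a node before they
are listed, so the work per visited node is $\poly(n,\log q)$. Repetitions are
removed by sorting the reduced echelon forms of the recorded spaces.
\end{proof}

For groups, centralizers take the place of radicals.

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
Let $P$ be the group and $Z$ its center. We may assume that $P$ is nonabelian.
Choose $x_1,\dots,x_n$ in turn, with $x_{i+1}$ uniformly random in
$C_P(x_1,\dots,x_i)$. A maximal abelian subgroup $H$ satisfies $Z\leq H=C_P(H)$.
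Write $|H:Z|=p^d$, and call a $d$-tuple of elements of $H$ \emph{good} if it
generates $H$ together with $Z$. Let $E_H$ be the event that $(x_1,\dots,x_d)$ is
good for $H$. As before, maximality makes these events disjoint.

By the Burnside basis theorem, a tuple is good exactly when its image spans the
Frattini quotient of $H/Z$, which is $\F_p^r$ for some $r\leq d$. So the number of
good tuples is $|H|^d\prod_{j=d-r+1}^d(1-p^{-j})\geq|H|^d/4$.

For a good tuple $\vb=(u_1,\dots,u_d)$, put $L_i=C_P(u_1,\dots,u_i)$ and
$R_i=C_P(u_{i+1},\dots,u_d)$. Then $L_i\cap R_i=C_P(H)=H$, so
\[
|L_i:H|\cdot|R_i:H|=|L_iR_i|/|H|\leq|P:H|=p^{n-d}.
\]
Hence $\cost(\vb):=\sum_{i=0}^d\log_p|L_i:H|$ satisfies
$\cost(\vb)+\cost(\vb^{\rev})\leq2h(d)$. The process begins with $\vb$ with
probability $|H|^{-d}p^{-\cost(\vb)}$. Pairing $\vb$ with $\vb^{\rev}$ and applying
AM--GM gives $\Pr[E_H]\geq\frac14p^{-h(d)}\geq\frac14p^{-(n+1)^2/8}$, and the
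theorem follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:reduction}}\label{sec:reduction}

Note that $u^tA_{i,j}v=u_iv_j-u_jv_i$. So an independent set $T$ gives the
isotropic space $\langle e_i:i\in T\rangle$, and a partition into independent sets
gives an isotropic decomposition. Both converses follow from the next lemma. For
part (1), apply it to an isotropic space and any complement.

\begin{lemma}
Given $\F^n=U_1\oplus\dots\oplus U_c$, there is a partition of $[n]$ into sets
$T_1,\dots,T_c$ with $|T_k|=\dim U_k$, such that $T_k$ is independent in $G$
whenever $U_k$ is isotropic for $\cA_G$.
\end{lemma}
\begin{proof}
Let $P_1,\dots,P_c$ be the projections onto the summands. Start with the basis of
the dual space formed by the coordinate functionals $f_1,\dots,f_n$, and treat
$i=1,\dots,n$ in turn. Since $f_i=\sum_kf_i\circ P_k$ lies outside the span of the
other $n-1$ members of the current basis, so does some $f_i\circ P_k$. Replace
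$f_i$ by this functional, and put $i$ in $T_k$.

We still have a basis at the end, so the restrictions $f_i|_{U_k}$, $i\in T_k$, are
linearly independent. Hence $|T_k|\leq\dim U_k$, with equality because both sides
sum to $n$. Moreover, for distinct $i,j\in T_k$ there are $u,v\in U_k$ with
$(u_i,u_j)=(1,0)$ and $(v_i,v_j)=(0,1)$. Then $u^tA_{i,j}v=1$, so $\{i,j\}$ is not
an edge if $U_k$ is isotropic.
\end{proof}

\end{document}
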